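# Prescribing the Locally Constant Functions

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

For a compact space $X$, let $E_0(X)$ be the algebra of continuous real functions which are locally constant on a dense open set. Hart and Kunen built a first countable uniform Eberlein compactum for which this algebra is trivial. We determine all the algebras that occur: a subset of $C(K)$ is the algebra $E_0(X)$ of some compact preimage $X$ of $K$ iff it satisfies one gluing condition. The space $X$ can always be one-dimensional, and it can be first countable and uniform Eberlein exactly when $K$ is uniform Eberlein of weight at most $2^{\aleph_0}$. The same holds for functions into any Banach space. We also settle two questions of Hart and Kunen. In ZFC, $E_0(X)$ can be a Baire space without being complete, and the property $E_0(X)=C(X)$ need not pass from $X$ to $X^2$.

**§0. Introduction.** Compact spaces are nonempty and Hausdorff, maps are continuous, $\dim$ is covering dimension, and $\mathfrak c=2^{\aleph_0}$. For a topological space $Y$ and a metric space $M$, let $E_0(Y,M)$ consist of those $f\in C(Y,M)$ such that every nonempty open set contains a nonempty open set on which $f$ is constant. We omit $M$ when $M=\mathbb R$. A *uniform Eberlein* compactum is a space homeomorphic to a weakly compact subset of a Hilbert space.

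Bernard and Sidney studied $E_0(X)$ as a normed space (see [7]), and Bella, Martinez and Woodward [2] studied it independently as an algebra. M. E. Rudin and W. Rudin [9] found a compact $X$ with more than one point for which $E_0(X)$ consists of the constants. Hart and Kunen [7, Theorem 2.5] obtained such an $X$ which is first countable and uniform Eberlein; their space contains a disk. They also studied the opposite extreme, $E_0(X)=C(X)$. We describe everything that can happen between the two extremes.

From now on, $M$ is a nonzero real Banach space. A *level set* of a function is the preimage of a point. We write $[f=h]$ for $\{x:f(x)=h(x)\}$, and $E\circ\pi$ for $\{f\circ\pi:f\in E\}$.

**0.1. Definition.** Let $K$ be compact. A set $E\subseteq C(K,M)$ has the *gluing property* iff it contains the constants and satisfies the following. If $f\in C(K,M)$, $g\in E$, and each level set of $g$ is covered by countably many sets $[f=h]$ with $h\in E$, then $f\in E$.

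**0.2. Theorem.** For compact $K$ and $E\subseteq C(K,M)$, the following are equivalent.

a. $E$ has the gluing property.

b. There are a compact $X$ and a map $\pi$ of $X$ onto $K$ with $E_0(X,M)=E\circ\pi$.

c. There are $X$ and $\pi$ as in (b) with $\dim X=1$.

When these hold, the space in (c) can be chosen first countable and uniform Eberlein iff $K$ is uniform Eberlein of weight at most $\mathfrak c$.

Taking $K$ to be a point gives the theorem of Hart and Kunen with a one-dimensional space. Other choices for $E$ are $C(K,M)$ itself and the functions with countable range. The dimension is optimal: if $\dim X=0$, then $E_0(X,M)$ separates points, so $\pi$ must be a homeomorphism. Since compact metric spaces embed in $\ell_2$, the case $M=\ell_2$ describes $E_0(X,N)$ for all metric spaces $N$ at once.

In [7, §5], forcing is used to obtain an $E_0(X)$ which is of second category in itself but not complete, and the existence of a ZFC example is left open. Theorem 0.2 lets us build one.

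**0.3. Theorem.** There is a one-dimensional first countable uniform Eberlein compactum $X$ such that, for every $k\ge1$, the normed space $E_0(X,\mathbb R^k)$ is separable, Baire, and not complete.

By [7, Lemma 5.3], neither a zero-dimensional $X$ nor an infinite-dimensional target is possible here.

Following [2], call $X$ a *DC-space* iff $E_0(X)=C(X)$. Call it a *strong* DC-space iff $E_0(X,N)=C(X,N)$ for all metric $N$. Hart and Kunen constructed a first countable uniform Eberlein DC-space $H$ which is not strong [7, §4]. They left open whether finite products of compact DC-spaces are DC-spaces [7, §3].

**0.4. Theorem.** Let $X$ and $Y$ be compact.

a. $X\times Y$ is a DC-space iff both factors are DC-spaces and at least one of them is strong.

b. If both factors have more than one point, then $E_0(X\times Y)$ contains a nonconstant function.

Thus $X^2$ is a DC-space iff $X$ is a strong DC-space, and $H^2$ answers the question negatively.

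In §1 we analyze the gluing property, and in §2 we cover $K$ by spaces of low dimension. Theorem 0.2 is proved in §3, using a tree of attachments modeled on [7, §§2, 4]. Theorems 0.3 and 0.4 are proved in §4 and §5. We use the basic dimension theory of compact spaces [6], Arhangel'skiĭ's theorem that first countable compacta have size and weight at most $\mathfrak c$, and the theorem of Benyamini, Rudin and Wage [3] that Hausdorff continuous images of uniform Eberlein compacta are uniform Eberlein.

**§1. Gluing.** In this section $K$ is compact. We begin with the necessity of the gluing property, in a form that also supplies examples.

**1.1. Lemma.** If $Y$ is any topological space and $\rho:Y\to K$ is a map, then $E=\{f\in C(K,M):f\circ\rho\in E_0(Y,M)\}$ has the gluing property.

**Proof.** Let $f,g$ be as in 0.1, and let $U\subseteq Y$ be nonempty and open. Shrinking $U$, assume that $g\circ\rho$ is constant on $U$. Then $A=\overline{\rho(U)}$ lies in a level set of $g$. By the Baire Category Theorem, there are $h\in E$ and an open $O$ meeting $A$ with $A\cap O\subseteq[f=h]$. On the nonempty open set $U\cap\rho^{-1}(O)$ we have $f\circ\rho=h\circ\rho$, and $h\circ\rho$ is constant on some nonempty open subset of it. ∎

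A map is *monotone* iff it is onto and its fibers are connected.

**1.2. Lemma.** Suppose $E\subseteq C(K,M)$ has the gluing property, and $f\in C(K,M)$.

a. If $g_1,g_2\in E$ and $f$ is constant on each level set of $(g_1,g_2)$, then $f\in E$. In particular, $E$ is a linear space.

b. If countably many sets $[f=h]$ with $h\in E$ cover $K$, then $f\in E$.

c. If $B$ is compact and $m:B\to K$ is monotone, then $E\circ m$ has the gluing property.

**Proof.** Applying 0.1 with constant functions $h$, we see that $\varphi\circ g\in E$ whenever $g\in E$ and $\varphi\in C(M,M)$. In (a), on each level set $A$ of $g_1$ we have $f=\varphi\circ g_2$ for some map $\varphi:g_2(A)\to M$. By Dugundji's theorem $\varphi$ extends over $M$, so 0.1 applies with $g=g_1$. For (b), take $g$ constant.

For (c), suppose $f'\in C(B,M)$ and $g\circ m$ satisfy the hypothesis of 0.1 for $E\circ m$. On each fiber of $m$, the range of $f'$ is countable and connected, hence a point. So $f'=f''\circ m$ with $f''$ continuous, and $f''\in E$ by gluing in $K$. ∎

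By (a) and (b), the gluing property implies that $E$ is *nice* in the sense of [7, §5]. The converse fails. Let $b:2^\omega\to[0,1]$ be binary expansion. Let $E$ consist of those $f\in C(2^\omega)$ for which $2^\omega$ is a countable union of closed sets on each of which $f$ is a function of $b$. This space is nice. It contains $b$, whose level sets are finite, so gluing would give $E=C(2^\omega)$. But $b$ is one-to-one on no nonempty open set, so by the Baire Category Theorem $E$ has no one-to-one member.

We next turn the statement $f\notin E$ into something from which a space can be built. The following is a relative version of the families in [7, Lemma 4.7].

**1.3. Definition.** Let $E\subseteq C(K,M)$ contain the constants. An *$E$-family* on $K$ is a nonempty family $\mathcal N$ of nonempty closed sets with this property: whenever $A\in\mathcal N$, $O$ is an open set meeting $A$, and $g\in E$, there is an $A'\in\mathcal N$ such that $A'\subseteq A\cap O$ and $g$ is constant on $A'$. The family *rejects* a function $f$ iff $f$ is constant on no member of $\mathcal N$.

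**1.4. Lemma.** Let $\rho$ map a compact $Z$ onto $K$, and let $\mathcal N$ be an $E$-family on $K$. Then the closed subsets of $Z$ which $\rho$ maps irreducibly onto members of $\mathcal N$ form an $(E\circ\rho)$-family. If $\mathcal N$ rejects $f$, this family rejects $f\circ\rho$.

**Proof.** A map of compact spaces restricts to an irreducible map with the same image, so the family is nonempty. Let $A$ belong to it, let the open set $O$ meet $A$, and let $g\in E$. By irreducibility, the open set $K\setminus\rho(A\setminus O)$ meets $\rho(A)$. Choose $A'\in\mathcal N$ inside their intersection with $g$ constant on $A'$. Then $A\cap\rho^{-1}(A')$ lies in $O$ and has a closed subset mapped irreducibly onto $A'$. The last assertion is clear. ∎

**1.5. Lemma.** If $E$ has the gluing property and $f\in C(K,M)\setminus E$, then some $E$-family rejects $f$.

**Proof.** Let $\sigma:K\to K'$ be the quotient map identifying the points which $E$ does not separate. Then $K'$ is compact, and $E=E'\circ\sigma$, where $E'$ has the gluing property and separates points. Fix a nonzero $v\in M$, and put $\hat E=\{u\in C(K'):uv\in E'\}$. By 1.2(a), $\hat E$ is a unital algebra which separates points and is closed under composition with members of $C(\mathbb R)$, and $\hat E\cdot E'\subseteq E'$. By the Stone–Weierstrass Theorem, disjoint closed subsets of $K'$ are separated by Urysohn functions from $\hat E$, and $E'$ is dense in $C(K',M)$.

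*Case 1: $f$ is not constant on some fiber $A$ of $\sigma$.* We show first that $A$ is connected. Otherwise, $A$ is covered by disjoint open sets $V_0,V_1$, both meeting $A$. Using $\hat E$, find $g\in E$ equal to $v$ on $A$ and to $0$ off $V_0\cup V_1$. The function equal to $g$ on $V_0$ and to $0$ elsewhere is continuous, and belongs to $E$ by 1.2(b). It is not constant on $A$, which is absurd.

So for some $\ell\in M^*$, the function $\ell\circ f$ maps $A$ onto a nondegenerate interval. The nondegenerate closed subintervals satisfy 1.3 for the set of constant functions. Lift them to $A$ by 1.4. Since every member of $E$ is constant on $A$, we obtain an $E$-family, and it rejects $f$.

*Case 2: $f$ factors through $\sigma$.* By 1.4 we may assume that $K=K'$. Call a zero set *small* iff it is contained in some $[f=h]$ with $h\in E$, and *large* otherwise. Then $K$ is large, and the level sets of $f$ are small. We claim:

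$(*)$ If $A$ is a zero set, $g\in E$, and $A\cap L$ is covered by countably many small sets for each level set $L$ of $g$, then $A$ is small.

Write $K\setminus A$ as an increasing union of closed sets $F_n$. Choose $u_n\in\hat E$ with $0\le u_n\le1$, equal to $1$ on $A$ and to $0$ on $F_n$. Choose $h_n\in E$ with $\|h_n-f\|\le2^{-n}$, and let
$$\tilde f=h_0+\sum_n u_n(h_{n+1}-h_n).$$
This function is continuous and equals $f$ on $A$. On each $F_n$ it equals a partial sum, which belongs to $E$. So $\tilde f\in E$ by gluing along $g$, and $(*)$ follows.

In particular, a zero set covered by countably many small sets is small. Also, for each $g\in E$, every large set meets some level set of $g$ in a large set.

For large $A$, let $A^*$ be the set of $x\in A$ such that $A\cap N$ is large for every zero set neighborhood $N$ of $x$. This set is closed. It is contained in no small set $S$. For otherwise $A\setminus S$, being $\sigma$-compact, would be covered by countably many small sets, and so would $A$. Hence $A^*$ is nonempty, and $f$ is not constant on it.

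Finally, suppose $g\in E$ and an open set $O$ meets $A^*$. Choose a zero set neighborhood $N\subseteq O$ of a point of $A^*$, and a level set $L$ of $g$ such that $A_1=A\cap N\cap L$ is large. Then $A_1^*\subseteq A^*\cap O\cap L$. So the sets $A^*$ form an $E$-family which rejects $f$. ∎

**§2. Covers.** Every Peano continuum is a monotone image of the Menger curve (Anderson; see Wilson [10]). We need a statement of this kind which preserves first countability and the uniform Eberlein property.

Let $\mathbb D$ be the closed unit disk in $\mathbb C$. For $y\in\mathbb D^\Gamma$, put $\operatorname{supp}y=\{\gamma:y_\gamma\ne0\}$. Call a closed $Y\subseteq\mathbb D^\Gamma$ *thin* iff $\Gamma=\bigcup_{n\in\omega}\Gamma_n$ and there are integers $k_n\geq1$ with $|\Gamma_n\cap\operatorname{supp}y|\le k_n$ for all $y\in Y$. The $\Gamma_n$ may be taken increasing.

It is well known that the uniform Eberlein compacta are the spaces homeomorphic to thin sets (compare [4]). Indeed, a thin set embeds in a countable product of Hilbert balls. Conversely, on the unit ball of a real $\ell_2(I)$ one uses the coordinates $\max(0,\pm y_i-1/n)$, at most $n^2$ of which are nonzero for each $n$.

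We shall also use the following observation. If a compact space maps to a first countable compact space with metrizable fibers, then its points are $G_\delta$ sets, so it is first countable.

**2.1. Lemma.** For each compact $K$ there are compact spaces $Z,B$ and surjections
$$Z\xrightarrow{\ \rho\ }B\xrightarrow{\ m\ }K$$
such that $\dim Z=0$, $\dim B\le1$, and $m$ is monotone. If $K$ is uniform Eberlein of weight at most $\mathfrak c$, then $Z$ and $B$ can be chosen first countable and uniform Eberlein.

**Proof.** *Step 1.* In the general case, put $Y=K$. In the uniform Eberlein case, we first find a first countable uniform Eberlein $Y$ with a monotone map onto $K$.

Take $K\subseteq\mathbb D^\Gamma$ thin, and discard the coordinates which vanish on $K$. Since supports are countable and $K$ has a dense set of size at most $\mathfrak c$, we may assume that $\Gamma\subseteq[0,1]$. Let $S_n$ be the compact metric space of nonempty subsets of $[0,1]$ with at most $k_n$ elements, and put
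$$Y=\Big\{(x,(F_n))\in K\times\prod_nS_n:\ \Gamma_n\cap\operatorname{supp}x\subseteq F_n\text{ for all }n\Big\}.$$
This set is closed, hence uniform Eberlein. Its projection to $\prod_nS_n$ has metrizable fibers, so it is first countable. For a set $G$ of size at most $k_n$, the space $\{F\in S_n:G\subseteq F\}$ is a continuous image of $[0,1]^{k_n-|G|}$. So the projection of $Y$ to $K$ is monotone.

*Step 2.* Embed $Y$ in some $\mathbb D^{\Gamma^0}$, as a thin set in the uniform Eberlein case, and put $Y^0=Y$. By a *polynomial in* a finite set $G$ of indices we mean a polynomial over $\mathbb Q(i)$ in the $y_\gamma$ and $\overline{y_\gamma}$ for $\gamma\in G$. Put $\psi_G(y)=\prod_{\gamma\in G}|y_\gamma|$, so that $\psi_\emptyset=1$.

Given $Y^j\subseteq\mathbb D^{\Gamma^j}$, form $\Gamma^{j+1}$ by adding a new index $\delta=\delta(G,\phi)$ for each finite $G\subseteq\Gamma^j$ and each polynomial $\phi$ in $G$. Let $Y^{j+1}$ consist of the extensions $y$ of points of $Y^j$ such that, for each new $\delta$,
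$$|y_\delta|=\psi_G(y)\qquad\text{and}\qquad|\phi(y)|\,y_\delta=\psi_G(y)\,\phi(y).$$
Thus $y_\delta\ne0$ iff $G\subseteq\operatorname{supp}y$, and
$$|\phi(y)+\epsilon y_\delta|=|\phi(y)|+\epsilon\,\psi_G(y)\qquad(\epsilon>0).\tag{1}$$
The fibers of $Y^{j+1}\to Y^j$ are products of circles and points. So the inverse limit $B\subseteq\mathbb D^{\Gamma^\infty}$, where $\Gamma^\infty=\bigcup_j\Gamma^j$, maps monotonely onto $Y$, and hence onto $K$.

Suppose $Y^j$ is thin, as witnessed by increasing sets $\Gamma_n$ and bounds $k_n$. For each $G$, list the polynomials in $G$ as $\phi_{G,l}$ ($l\in\omega$). For fixed $n$ and $l$, a support contains at most $2^{k_n}$ of the indices $\delta(G,\phi_{G,l})$ with $G\subseteq\Gamma_n$. So $Y^{j+1}$ is thin. In the uniform Eberlein case it follows that $B$ is thin. Moreover, all points in one fiber of $B\to Y$ have the same countable support, so $B$ is first countable.

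*Step 3.* To prove $\dim B\le1$, it suffices to show that the functions without zeros are dense in $C(B,\mathbb C)$. By Stone–Weierstrass, we need only approximate a polynomial $\phi_0$ in a finite set $F\subseteq\Gamma^\infty$. List the subsets of $F$ as $G_1,\dots,G_N$ in order of nondecreasing size, and put
$$B_j=\{y\in B:F\cap\operatorname{supp}y=G_j\}.$$
Say that an index $\gamma$ is *controlled* by $G\subseteq F$ iff, on $B$, we have $y_\gamma\ne0$ exactly when $G\subseteq\operatorname{supp}y$. Each $\gamma\in F$ is controlled by $\{\gamma\}$.

Fix a rational $\epsilon>0$. We construct polynomials $\phi_j$ in controlled indices such that $\phi_j$ has no zero on $B_1\cup\dots\cup B_j$. Given $\phi_{j-1}$, let $G$ consist of $G_j$ together with those indices in $\phi_{j-1}$ which are controlled by subsets of $G_j$. The other variables of $\phi_{j-1}$ vanish on $B_j$. Setting them to zero gives a polynomial $\phi$ in $G$ which agrees with $\phi_{j-1}$ on $B_j$.

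The index $\delta=\delta(G,\phi)$ is controlled by $G_j$. Put $\phi_j=\phi_{j-1}+\epsilon y_\delta$. By (1), $\phi_j$ has no zero on $B_j$. For $i<j$ we have $G_j\not\subseteq G_i$, so $\phi_j=\phi_{j-1}$ on $B_i$. At the end, $\phi_N$ has no zeros and $\|\phi_N-\phi_0\|\le N\epsilon$.

*Step 4.* Choose a zero-dimensional compact $C_0\subseteq[0,1]$ and a map $\chi$ of $C_0$ onto $\mathbb D$ with $\chi^{-1}(0)=\{0\}$. For instance, map a sequence of Cantor sets converging to $0$ onto a sequence of annuli. Let $Z=\{z\in C_0^{\Gamma^\infty}:\chi\circ z\in B\}$ and $\rho(z)=\chi\circ z$. Then $\dim Z=0$, and $\rho$ preserves supports. In the uniform Eberlein case, $Z$ is therefore thin and $\rho$ has metrizable fibers. ∎

**§3. Prescribing $E_0(X)$.** The main construction takes place over a zero-dimensional space.

**3.1. Proposition.** Let $Z$ be compact and zero-dimensional, and let $E\subseteq C(Z,M)$ contain the constants. There are a compact $R$ with $\dim R=1$, containing $Z$ as a nowhere dense zero set, and a retraction $r:R\to Z$ such that:

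a. $E\circ r\subseteq E_0(R,M)$.

b. Every $h\in E_0(R,M)$ has the form $f\circ r$, where $f$ is rejected by no $E$-family on $Z$.

If $Z$ is first countable and uniform Eberlein, so is $R$.

As in [7], we attach new pieces along disjoint closed sets, and iterate $\omega$ times. We use cones instead of disks, and each attaching set carries an $E$-family which restricts all later attachments above it. We quote one lemma.

**3.2. Lemma** ([7, Lemma 1.2]). Let $A$ be compact and zero-dimensional, let $J$ be an arc, and suppose $h\in C(A\times J)$ is nonconstant on every $\{a\}\times J$. Then there is an embedding $\theta:A\times2^\omega\to A\times J$ which preserves the first coordinate and makes $h\circ\theta$ one-to-one on every $\{a\}\times2^\omega$.

Fix an infinite $\lambda$ such that $Z$ has weight at most $\kappa=2^\lambda$, taking $\lambda=\omega$ if $Z$ is first countable. Let $\Delta$ be the Cantor cube $\{0,1\}^\lambda$. Let $D$ be the cone over $\Delta$, with points $[c,u]$ for $c\in\Delta$ and $u\in[0,1]$, and with vertex $0=[c,0]$. The *rays* $J_c=\{[c,u]:u>0\}$ are disjoint.

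We build a tree $T\subseteq\Delta^{<\omega}$, writing $tc$ for $t$ followed by $c$. A node $t$ of length $n$ will carry a zero-dimensional compact $Z_t\subseteq Z\times D^n$ and an $E$-family $\mathcal N_t$ on $Z_t$ with $Z_t\in\mathcal N_t$. Here functions on $Z$ are regarded as functions of the first coordinate. Put $L_t=Z_t\times D$. At the root, $Z_{()}=Z$, and $\mathcal N_{()}$ consists of all nonempty closed subsets of $Z$.

**3.3. Requirements.** For each child $s=tc$ of $t$:

**(R0)** $Z_s\subseteq Z_t\times J_c$, and every member of $\mathcal N_s$ projects onto a member of $\mathcal N_t$.

In addition, each instance of the following is to be met by uncountably many children $s$ of $t$.

**(R1)** Given a nonempty open $W\subseteq L_t$ and $g\in E$: $Z_s\subseteq W$ and $g$ is constant on $Z_s$.

**(R2)** Given $h\in C(L_t)$ which is nonconstant on some $\{z\}\times D$: $\mathcal N_s$ rejects $h$.

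**(R3)** For $t=()$ only, given $f\in C(Z,M)$ rejected by some $E$-family: $\mathcal N_s$ rejects $f$.

**3.4. Lemma.** These requirements can be met.

**Proof.** Suppose $Z_t$ and $\mathcal N_t$ are given. We show that each instance can be met, together with (R0), on the ray $J_c$ for all $c$ in some nonempty open set $V\subseteq\Delta$.

For (R1), choose $u>0$ and nonempty open sets $O\subseteq Z_t$ and $V\subseteq\Delta$ with $O\times\{[c,u]:c\in V\}\subseteq W$. Choose $A\in\mathcal N_t$ inside $O$ on which $g$ is constant. Take $Z_s=A\times\{[c,u]\}$, and let $\mathcal N_s$ consist of the sets $A'\times\{[c,u]\}$ with $A'\in\mathcal N_t$ and $A'\subseteq A$.

For (R3), do the same with $V=\Delta$ and $u=1$, taking $A$ and the sets $A'$ from a family which rejects $f$.

For (R2), continuity gives $0<u'<u$ and nonempty open sets $O,V$ such that $h(z,[c,u'])\ne h(z,[c,u])$ for all $z\in O$ and $c\in V$. Choose $A\in\mathcal N_t$ inside $O$. For $c\in V$, apply 3.2 to $A$ and the arc in $J_c$ from $[c,u']$ to $[c,u]$. Take $Z_s=\theta(A\times2^\omega)$ and
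$$\mathcal N_s=\{\theta(A'\times N):A'\in\mathcal N_t,\ A'\subseteq A,\ N\subseteq2^\omega\text{ nonempty and clopen}\}.$$
This is an $E$-family, since members of $E$ do not depend on the coordinate in $2^\omega$. It rejects $h$.

It is enough to treat sets $W$ from a base of size at most $\kappa$. Functions enter the requirements only through their partitions into level sets. Each such partition is induced by a map of $Z$ or $L_t$ into the Hilbert cube, and there are at most $\kappa^\omega=\kappa$ such maps. So there are at most $\kappa$ instances. List them in type $\kappa$, each uncountably often. Every nonempty open subset of $\Delta$ has $\kappa$ points, so we may assign distinct suitable $c$ to the entries by recursion. The resulting nodes $tc$ are the children of $t$. ∎

**3.5. Definition.** For $x=(z,(x_t)_{t\in T})\in Z\times D^T$ and $t$ of length $n$, put
$$p_t(x)=(z,x_{t\restriction0},\dots,x_{t\restriction(n-1)}).$$
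Let $R$ be the set of all $x$ such that $p_t(x)\in Z_t$ whenever $x_t\ne0$. Put $U_t=\{x\in R:x_t\ne0\}$. Define $i_t:L_t\to R$ by sending $(z,d_0,\dots,d_n)$ to the point with first coordinate $z$, with $x_{t\restriction j}=d_j$ for $j\le n$, and with all other coordinates $0$. Identify $Z$ with $Z\times\{0\}$, and put $r(x)=z$.

The set $R$ is closed, hence compact. If $x\in U_{tc}$, then $x_t\in J_c$. Since the rays are disjoint, $\{t:x_t\ne0\}$ is a chain closed under initial segments. Thus $U_s\subseteq U_t$ when $s$ extends $t$, and $U_s\cap U_t=\emptyset$ when $s$ and $t$ are incomparable. Truncating these chains shows that $\bigcup_ti_t(L_t)$ is dense in $R$. Also $p_s(U_s)=Z_s\in\mathcal N_s$, so repeated use of (R0) gives
$$p_t(U_s)\in\mathcal N_t\qquad\text{whenever }s\text{ extends }t.\tag{2}$$

**3.6. Lemma.**

a. If $h$ maps $R$ into a metric space, then for all but countably many nodes $s=tc$ we have $h=h\circ i_t\circ p_s$ on $U_s$.

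b. Every nonempty open subset of $R$ contains some $U_s$.

**Proof.** By uniform continuity, $h$ depends only on $z$ and on the coordinates in some countable $T_0\subseteq T$. We may take $T_0$ closed under initial segments. If $s=tc\notin T_0$ and $x\in U_s$, then $x$ and $i_t(p_s(x))$ differ only at nodes extending $s$, and none of these is in $T_0$. This proves (a).

For (b), take a nonzero $h\in C(R)$ which vanishes off the given open set. By density, $W=\{w\in L_t:h(i_t(w))\ne0\}$ is nonempty for some $t$. By (R1) and (a), there is a child $s$ of $t$ with $Z_s\subseteq W$ and $h=h\circ i_t\circ p_s$ on $U_s$. Then $h$ has no zero on $U_s$. ∎

**Proof of 3.1.** The set $Z=R\setminus U_{()}$ is a zero set, and it is nowhere dense by 3.6(b). If $g\in E$ and $t\in T$, then (R1) gives a child $s$ such that $g\circ r$ is constant on $U_s\subseteq U_t$. With 3.6(b), this proves (a).

For (b), let $h\in E_0(R,M)$. Suppose that $s=tc$ and $h=h\circ i_t\circ p_s$ on $U_s$. By 3.6(b), $h$ is constant on some $U_{s'}\subseteq U_s$, and we may take $s'$ to extend $s$. Then $h\circ i_t$ is constant on $p_s(U_{s'})$, which belongs to $\mathcal N_s$ by (2). So 3.6(a) gives:

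$(\dagger)$ For each $t$, there are only countably many children $s$ of $t$ such that $\mathcal N_s$ rejects $h\circ i_t$.

Apply (R2) to the functions $\ell\circ h\circ i_t$ for $\ell\in M^*$. By $(\dagger)$, $h\circ i_t$ is constant on every $\{z\}\times D$. Put $f=h\restriction Z$. Since $i_{tc}(w,0)=i_t(w)$ for $w\in Z_{tc}$, induction on the length of $t$ shows that $h=f\circ r$ on each $i_t(L_t)$, and hence on $R$. Now (R3) and $(\dagger)$ show that no $E$-family rejects $f$.

Each $L_t$ is the union of $Z_t\times\{0\}$ and closed copies of the spaces $Z_t\times\Delta\times[1/n,1]$, so $\dim L_t=1$. For a finite subtree $S$, the projection of $R$ to $Z\times D^S$ is a finite union of copies of the $L_t$ with $t\in S$. Since $R$ is the inverse limit of these projections and contains an arc, $\dim R=1$.

Finally, suppose $Z$ is first countable and uniform Eberlein. Then $D$ embeds in $\mathbb D$ with its vertex at $0$. A point of $R$ has at most one nonzero coordinate on each level of $T$, so $R$ lies in the product of $Z$ and a thin set. Hence $R$ is uniform Eberlein.

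Given $x\in R$, let $S$ consist of the root and all $tc\in T$ with $x_t\in J_c$. This set is countable and contains every $s$ with $x_s\ne0$. Suppose $x'\in R$ agrees with $x$ on $S$ and $r(x')=r(x)$. Induction on length shows that $x'_s\ne0$ implies $s\in S$, so $x'=x$. Thus points of $R$ are $G_\delta$ sets, and $R$ is first countable. ∎

**Proof of Theorem 0.2.** Clearly (c) implies (b), and (b) implies (a) by 1.1.

Assume (a), and take $\rho:Z\to B$ and $m:B\to K$ from 2.1. By 1.2(c), $E_B=E\circ m$ has the gluing property. Apply 3.1 to $Z$ and $E_B\circ\rho$, obtaining $R$ and $r$.

Let $X$ be obtained from $R$ by collapsing each fiber of $\rho$ in $Z$ to a point, and let $q:R\to X$ be the quotient map. Then $X$ is compact Hausdorff, and it contains $B=q(Z)$ as a zero set. There is a retraction $\bar r:X\to B$ with $\bar r\circ q=\rho\circ r$. Put $\pi=m\circ\bar r$.

The map $q$ is a homeomorphism between the dense open sets $R\setminus Z$ and $X\setminus B$. So for $h\in C(X,M)$, we have $h\in E_0(X,M)$ iff $h\circ q\in E_0(R,M)$. By 3.1(a), $E\circ\pi\subseteq E_0(X,M)$.

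Conversely, let $h\in E_0(X,M)$ and $f=h\restriction B$. By 3.1(b), $h\circ q=f\circ\rho\circ r$, and no $(E_B\circ\rho)$-family rejects $f\circ\rho$. By 1.5 and 1.4, $f\in E_B$. Hence $h=f\circ\bar r\in E\circ\pi$.

The space $X$ is the union of $B$ and countably many compact subsets of $R\setminus Z$, and it contains an arc. So $\dim X=1$, which proves (c).

If $K$ is uniform Eberlein of weight at most $\mathfrak c$, choose $B$, $Z$ and $R$ first countable and uniform Eberlein. Then $X=q(R)$ is uniform Eberlein by [3]. It is first countable at points outside $B$. For $b\in B$, the set $\{b\}=B\cap\bar r^{-1}(b)$ is a $G_\delta$, so $X$ is first countable there too. Conversely, a continuous Hausdorff image of a first countable uniform Eberlein compactum is uniform Eberlein and has weight at most $\mathfrak c$. ∎

**§4. On Category.** Let $Q=[-1,1]^\omega$, with coordinate functions $x_j$. By Theorem 0.2, our task is to find a proper subspace of $C(Q)$ which has the gluing property and is not meager. The use of an ultrafilter to produce a nonmeager set with an independence property is a known device; see Banakh and Zdomskyy [1].

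Let $W_0,W_1,\dots$ be a base of nonempty open sets for $C(Q)$. Recursively choose $\epsilon_n\in(0,2^{-n}]$ and finite families $\mathcal B_n$ of open balls in $C(Q)$ as follows.

1. Each $b\in\mathcal B_n$ has radius $\epsilon_n/4$ and center $u_b+\epsilon_nx_{j(b)}$.
2. The indices $j(b)$ for $b\in\mathcal B_n$ are distinct and greater than $n$, and no $u_b$ with $b\in\mathcal B_n$ depends on any of these coordinates.
3. Each of $W_0,\dots,W_n$, and each ball in $\mathcal B_{n-1}$ if $n>0$, contains the closure of a ball in $\mathcal B_n$.

To do this, pick in each of the finitely many open sets in (3) a function $u_b$ depending on finitely many coordinates. Then choose the $j(b)$, and finally take $\epsilon_n$ small enough.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$, and let
$$S=\Big\{g\in C(Q):\ \{n:g\in\textstyle\bigcup\mathcal B_n\}\in\mathcal U\Big\}.$$

**4.1. Lemma.** For each $k\ge1$, $S^k$ is not meager in $C(Q)^k$.

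**Proof.** Call a product of $k$ balls from $\mathcal B_n$ an *$n$-box*. Each $n$-box contains an $(n+1)$-box. Each nonempty open set contains the closure of an $n$-box for all large $n$.

Let $G_0\supseteq G_1\supseteq\cdots$ be dense open sets. We choose $n_0<n_1<\cdots$ and $n_l$-boxes $V_l$. Start with $n_0=0$, $n_1=1$, and arbitrary $V_0,V_1$. Given $V_l$ and $V_{l+1}$, descend from $V_l$ through nested boxes of all the intermediate levels to an $n_{l+1}$-box $V_l'$. Then choose $n_{l+2}>n_{l+1}$ and $V_{l+2}$ with $\overline{V_{l+2}}\subseteq V_l'\cap G_l$.

The boxes $V_l$ with $l$ even shrink to a point $g^0$, and those with $l$ odd shrink to a point $g^1$. Both points lie in $\bigcap_lG_l$. Moreover, $g^i$ lies in an $n$-box whenever $n_l\le n<n_{l+1}$ and $l\equiv i\pmod2$. One of these two complementary sets of integers $n$ belongs to $\mathcal U$, so one of $g^0,g^1$ belongs to $S^k$. ∎

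Let $Q_0$ be the set of points of $Q$ with only finitely many nonzero coordinates.

**4.2. Lemma.** Let $p\in Q_0$, let $O$ be a neighborhood of $p$ in $Q$, and let $F\subseteq S$ be finite. Then there is a $q\in Q_0\cap O$ such that $q_0\ne p_0$ and $g(q)=g(p)$ for all $g\in F$.

**Proof.** There are arbitrarily large $n$ for which every $g\in F$ lies in some ball $b_g\in\mathcal B_n$. Take such an $n$ so large that the $b_g$ are distinct, $p_j=0$ for $j>n$, and $O$ contains every $q$ with $|q_0-p_0|<1/n$ and $q_j=p_j$ for $1\le j\le n$. Write $u_g=u_{b_g}$ and $j_g=j(b_g)$.

Change only the coordinate $0$ of $p$ to obtain $p'\in Q$ with $0<|p_0'-p_0|<1/n$ and $|u_g(p')-u_g(p)|<\epsilon_n/4$ for all $g\in F$. For $y\in[-1,1]^F$, let $q(y)$ be $p'$ with each coordinate $j_g$ replaced by $y_g$. Then $q(y)\in Q_0\cap O$, and by conditions (1) and (2) on $\mathcal B_n$,
$$|g(p)-u_g(p)|<\epsilon_n/4,\qquad|g(q(y))-u_g(p')-\epsilon_ny_g|<\epsilon_n/4 .$$
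Therefore
$$y\longmapsto\Big(y_g-\frac{g(q(y))-g(p)}{\epsilon_n}\Big)_{g\in F}$$
maps $[-1,1]^F$ into itself. Let $y$ be a fixed point, given by Brouwer's theorem, and take $q=q(y)$. ∎

**Proof of Theorem 0.3.** Let $Y$ be $Q_0$ with the topology generated by its usual open sets and its intersections with the level sets of members of $S$. Put
$$E=\{f\in C(Q):f\restriction Y\in E_0(Y)\}.$$
By 1.1, $E$ has the gluing property, so it is a linear space. It contains $S$. By 4.2, $x_0$ is constant on no nonempty open subset of $Y$, so $x_0\notin E$.

By 4.1, $E^k$ is a proper nonmeager linear subspace of the separable Banach space $C(Q)^k$. It is therefore dense, incomplete, and nonmeager in itself. A normed space which is nonmeager in itself is Baire.

Theorem 0.2 gives a one-dimensional first countable uniform Eberlein $X$ with $E_0(X)=E\circ\pi$. Then $E_0(X,\mathbb R^k)=E_0(X)^k$ is isomorphic to $E^k$. ∎

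**§5. On Products.** We need functions of two variables whose level sets contain no large rectangles. Blagojević, Bukh and Karasev [5] used generic polynomials to construct hypersurfaces without large grids. The following elementary variant suffices here.

Fix $d\ge1$ and put $k=4d+1$. Call a real polynomial $P$ on $\mathbb R^d\times\mathbb R^d$ *generic* iff it has degree $N\ge k^2$ and the coefficients of all the monomials of degree at most $N$ are algebraically independent over $\mathbb Q$. Generic polynomials approximate every continuous function uniformly on compact sets.

**5.1. Lemma.** If $P$ is generic and $A_1,A_2\subseteq\mathbb R^d$ have $k$ elements each, then $P$ takes more than $2dk$ values on $A_1\times A_2$.

**Proof.** Suppose $P$ has $L$ coefficients and takes $\nu$ values on $A_1\times A_2$. By interpolation, the $k^2$ evaluations at these points are linearly independent on the polynomials of degree at most $N$. So some $k^2$ of the coefficients lie in the field generated by the other coefficients, the $2dk$ coordinates of the points of $A_1$ and $A_2$, and the $\nu$ values. Comparing transcendence degrees gives $L\le(L-k^2)+2dk+\nu$. Thus $\nu\ge k(k-2d)>2dk$. ∎

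**5.2. Lemma.** There is an $f\in C(Q\times Q)$ which is constant on no product of two nondegenerate continua.

**Proof.** Fix a metric on $Q$. Let $G_n$ be the set of $f$ which are nonconstant on $A_1\times A_2$ whenever $A_1,A_2$ are continua of diameter at least $1/n$. These continua form a compact subset of the hyperspace of $Q$, so $G_n$ is open.

For large $d$, each such continuum has nondegenerate, hence infinite, projection to the first $d$ coordinates. By 5.1, $G_n$ then contains every generic polynomial in the first $d$ coordinates of the two factors. So $G_n$ is dense. Take $f\in\bigcap_nG_n$. ∎

**Proof of Theorem 0.4(a).** Sufficiency follows from the identification $C(X\times Y)=C(X,C(Y))$, as in [7, §3]. Suppose $X$ is a strong DC-space and $Y$ is a DC-space. Given $f\in C(X\times Y)$ and a nonempty open $U\times V$, first shrink $U$ so that $x\mapsto f(x,\cdot)$ is constant on $U$. Then shrink $V$ so that this one function on $Y$ is constant on $V$.

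Conversely, suppose $X\times Y$ is a DC-space. The projections are open, so $X$ and $Y$ are DC-spaces. Suppose neither is strong. Since compact metric spaces embed in $Q$, there are a map $\phi:X\to Q$ and a nonempty open $U\subseteq X$ such that $\phi$ is constant on no nonempty open subset of $U$.

For each nonempty open $U'\subseteq U$, the set $\phi(\overline{U'})$ contains a nondegenerate continuum. Otherwise it embeds in $\mathbb R$, and the embedding extends to some $e\in C(Q)$. Then $e\circ\phi$ is constant on a nonempty open subset of $U'$, and so is $\phi$, a contradiction.

Choose $\psi:Y\to Q$ and $V\subseteq Y$ in the same way, and take $f$ from 5.2. If $f(\phi(x),\psi(y))$ were constant on a nonempty open $U'\times V'\subseteq U\times V$, then $f$ would be constant on $\phi(\overline{U'})\times\psi(\overline{V'})$. This is impossible, so $X\times Y$ is not a DC-space, a contradiction. ∎

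**Proof of Theorem 0.4(b).** If $E_0(X)$ or $E_0(Y)$ has a nonconstant member, compose it with a projection. So assume that neither does. Then a nonconstant $\phi_1\in C(X)$ is constant on no nonempty open subset of some nonempty open $U$, and we may take $U\ne X$. Thus $\phi_1(U')$ is infinite for each nonempty open $U'\subseteq U$. Let $\phi_2:X\to[0,1]$ vanish off $U$ and take the value $1$, and put $\phi=(\phi_1,\phi_2)$. Choose $V$ and $\psi=(\psi_1,\psi_2)$ for $Y$ in the same way.

With $d=2$, take a generic $P$ such that $F(x,y)=P(\phi(x),\psi(y))$ satisfies $|F(x,y)-\phi_2(x)\psi_2(y)|<1/3$ everywhere. Then $F$ takes values below $1/3$ and above $2/3$. Let $\mathbb F$ be the countable field generated by the coefficients of $P$. By Mycielski's theorem [8], there is a Cantor set $C\subseteq(1/3,2/3)$ which is algebraically independent over $\mathbb F$.

The closed set $F^{-1}(C)$ lies in $U\times V$, and it is nowhere dense. Otherwise, $P(A_1\times A_2)\subseteq C$ for some $k$-element sets $A_1,A_2\subseteq\mathbb R^2$. By 5.1, the field generated over $\mathbb F$ by their $2dk$ coordinates would then contain more than $2dk$ elements algebraically independent over $\mathbb F$.

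Let $\gamma\in C(\mathbb R)$ be a Cantor function which is locally constant off $C$, equals $0$ on $(-\infty,1/3]$, and equals $1$ on $[2/3,\infty)$. Then $\gamma\circ F$ is a nonconstant member of $E_0(X\times Y)$. ∎
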